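\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of Galton-Watson Probability Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\emph{Podder and Spencer proved that the probability of a first order sentence in the $Poisson(c)$ Galton-Watson tree is a smooth function of $c$. They did so by showing that a natural map $\Psi_c$, acting on distributions over Ehrenfeucht classes, has a contracting iterate. We give a short, self-contained proof of both theorems. One infinite tree supplies a class which, occurring anywhere in a deep generation, makes the classes in the rest of that generation irrelevant. A union bound then gives contraction for every $c>0$. No concentration inequality or tail estimate is used. The proof also recovers the theorem of Peres and Swan that the probabilities are real analytic.}
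\end{abstract}

\maketitle

\section{Introduction}

For $c>0$ let $T_c$ be the Galton-Watson tree in which the numbers of children are independent Poisson variables of mean $c$. First order sentences about rooted trees are built from equality, a constant $R$ for the root, and the relation $\pi(v,w)$, read ``$w$ is the parent of $v$,'' using Boolean connectives and quantifiers over vertices. (A sentence using a parent function can be rewritten with this relation.)

\begin{example}
The statement that every vertex with a child has a childless child can be written with quantifier depth three:
\[
\forall_v\big[\exists_w\,\pi(w,v)\Rightarrow \exists_w\,[\pi(w,v)\wedge\neg\exists_z\,\pi(z,w)]\big].
\]
\end{example}

Write $f_A(c)=\Pr[T_c\models A]$. Podder and Spencer \cite{PS} expressed $f_A(c)$ through a fixed point of a map $\Psi_c$ and proved that an iterate of $\Psi_c$ is a contraction (Theorem \ref{contract} below). They deduced that $f_A$ is $C^\infty$. Peres and Swan \cite{PeS} improved this to analyticity.

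\begin{theorem}\label{main}
For every first order sentence $A$, the function $f_A$ is real analytic, and in particular $C^\infty$, on $(0,\infty)$.
\end{theorem}

Both earlier proofs rest on two preparations from \cite{PS0,PS}. First, a finite universal tree is built by means of an auxiliary, distance preserving game on balls. Second, first order properties are shown to be \emph{rapidly determined}, by applying Chernoff bounds and Azuma's inequality to a breadth first exploration. From there \cite{PS} reaches contraction through tail estimates for generation sizes, while \cite{PeS} reaches analyticity, though not contraction, through estimates in the complex plane.

We prove Theorems \ref{main} and \ref{contract} without these steps. In Section \ref{sectuniv} we let the universal tree be \emph{infinite}. It can then hold an exact copy of every ball that is needed, so no auxiliary game arises. In Section \ref{sectproof} we observe that after a fixed number $d$ of iterations, every distribution gives the class of this tree mass at least some $p>0$. A union bound then shows that $\Psi_c^{s+d}$ has Lipschitz constant at most
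\[
c^d\,E\big[Z_s(1-p)^{Z_s-1}\big]
\]
in total variation, where $Z_s$ is the size of generation $s$. This tends to zero, because a late generation is likely to be either empty or large. Section \ref{sectimplicit} deduces Theorem \ref{main}.

\begin{remark}
The framework of Sections \ref{sectgame} and \ref{sectform} comes from \cite{PS}. So do the ideas of hanging neighborhoods from long paths, of coupling labels, of working in two stages, and of finishing with the Implicit Function Theorem. Duplicator's strategy in Section \ref{sectuniv} is the classical one of Hanf \cite{Hanf} and of Fagin, Stockmeyer and Vardi \cite{FSV}. Counting the vertices whose labels can matter is related to the pivot trees of Johnson, Podder and Skerman \cite{JPS}. We assume no result of these papers. Beyond elementary probability and calculus, we quote only the Ehrenfeucht-Fra\"{\i}ss\'e, L\"owenheim-Skolem and Implicit Function theorems.
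\end{remark}

\begin{defn}
Trees are rooted, with the root in generation $0$. They may be infinite, and may have vertices of infinite degree. We write $T(v)$ for the tree formed by $v$ and its descendants, and $T|_s$ for the tree formed by generations $0,\ldots,s$. The \emph{branches} of $T$ are the trees $T(v)$ with $v$ a child of the root. ``Countable'' includes finite.
\end{defn}

\section{The Ehrenfeucht Game}\label{sectgame}

\subsection{Equivalence Classes}

Fix $k\geq 1$ for the rest of the paper. Call $T,T'$ \emph{equivalent} if they satisfy the same sentences of quantifier depth at most $k$. The class of $T$ is its \emph{value}, written $EV[T]$.

In each round of the Ehrenfeucht game on $T,T'$, Spoiler picks a vertex of either tree and Duplicator answers with a vertex of the other. The roots count as a pair picked in advance. Duplicator wins if, after $k$ rounds, corresponding vertices satisfy the same equalities and parent relations. We use two textbook facts; see \cite{Hodges}.
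\begin{enumerate}
\item (Ehrenfeucht-Fra\"{\i}ss\'e.) Two trees are equivalent exactly when Duplicator has a winning strategy, and the number of classes is finite.
\item (L\"owenheim-Skolem.) Every structure in a finite language has a countable elementary substructure. In a tree, such a substructure contains the root and is closed under taking parents. Hence every class contains a countable tree.
\end{enumerate}

Let $\Sigma=\{1,\ldots,m\}$ be the set of classes, $D\subset\mathbb{R}^m$ the simplex of probability distributions on $\Sigma$, and $\vec{x}(c)\in D$ the law of $EV[T_c]$. (The events involved are measurable: if vertices are named by finite sequences of integers, quantifiers become countable unions and intersections.) When $A$ has quantifier depth at most $k$,
\begin{equation}\label{decomp}
f_A(c)=\sum_{j:\ A\text{ holds in class }j}x_j(c).
\end{equation}

\subsection{Recursive States}

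Let $n_j\in\{0,\ldots,k\}$ be the number of branches of $T$ with value $j$, where any number above $k$, finite or not, is recorded as $k$.

\begin{lemma}\label{rec}
There is a function $\Gamma:\{0,\ldots,k\}^m\to\Sigma$ such that $EV[T]=\Gamma(n_1,\ldots,n_m)$ for every tree $T$.
\end{lemma}

\begin{proof}
Suppose $T,T'$ have the same counts. Duplicator answers a root with the other root. When Spoiler enters an unused branch, she pairs it with an unused branch of the same value in the other tree. One exists, since the counts agree and fewer than $k$ pairs have been formed. Within each pair she follows a winning strategy for those two branches. These strategies match the roots of paired branches, and no edge joins different branches, so she wins.
\end{proof}

A standard pruning argument gives the following consequence.

\begin{lemma}\label{finite}
A tree with no infinite path is equivalent to a finite tree.
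\end{lemma}

\begin{proof}
If every branch of $T$ is equivalent to a finite tree, then so is $T$. Indeed, by Lemma \ref{rec} we may keep just $n_j\leq k$ branches of each value $j$ and replace each by a finite equivalent. Thus a tree with no finite equivalent has a branch with no finite equivalent. Repeating this produces an infinite path.
\end{proof}

\subsection{Solution as Fixed Point}

Given $\vec{x}\in D$, give a root $Poisson(c)$ children, assign them independent values with law $\vec{x}$, and apply $\Gamma$ to the counts. The law of the result is denoted $\Psi_c(\vec{x})$. Given their number, the branches of $T_c$ are independent copies of $T_c$. Therefore
\begin{equation}\label{fixed}
\Psi_c(\vec{x}(c))=\vec{x}(c).
\end{equation}
Put $q_n(t)=e^{-t}t^n/n!$ for $n<k$ and $q_k=1-\sum_{n<k}q_n$. By Poisson thinning,
\begin{equation}\label{formula}
\Psi_c(\vec{x})_j=\sum_{\vec{n}:\ \Gamma(\vec{n})=j}\ \prod_{i=1}^m q_{n_i}(cx_i).
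\end{equation}
These expressions are analytic on all of $\mathbb{R}\times\mathbb{R}^m$, and their sum over $j$ is identically $1$.

\section{The Contraction Formulation}\label{sectform}

\subsection{The Total Variation Metric}

Let $\rho$ be Euclidean distance and let $TV(\vec{x},\vec{y})=\frac12\sum_j|x_j-y_j|$, so that
\begin{equation}\label{norms}
\rho\leq 2\,TV\leq\sqrt{m}\,\rho .
\end{equation}
If $X,Y$ have laws $\vec{x},\vec{y}$, then $\Pr[X\neq Y]\geq TV(\vec{x},\vec{y})$. Equality holds for an \emph{optimal coupling}, which puts mass $\min(x_j,y_j)$ on each pair $(j,j)$ and matches the remaining mass arbitrarily.

\subsection{The Contraction Theorem}

\begin{theorem}\label{contract}
Let $c>0$. There are an integer $s\geq1$ and a constant $\alpha<1$ with
\[
\rho(\Psi_c^s(\vec{x}),\Psi_c^s(\vec{y}))\leq\alpha\,\rho(\vec{x},\vec{y})
\qquad\text{for all }\vec{x},\vec{y}\in D.
\]
Moreover $\Psi_c^n(\vec{x})\to\vec{x}(c)$ as $n\to\infty$ for every $\vec{x}\in D$, so $\vec{x}(c)$ is the only fixed point of $\Psi_c$ in $D$.
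\end{theorem}

We shall use the following description of the iterates. Let $F$ be a finite tree of height at most $s$. A \emph{labelling} assigns an element of $\Sigma$ to each vertex of generation $s$, if there are any. Applying $\Gamma$ at the vertices of generations $s-1,\ldots,0$ in turn produces the \emph{root value} of the labelling. By Lemma \ref{rec}, this is the value of any tree obtained from $F$ by replacing each labelled vertex with a tree of the indicated class. By induction on $s$, the root value has law $\Psi_c^s(\vec{x})$ when $F=T_c|_s$ and the labels are independent with law $\vec{x}$.

\section{Universality}\label{sectuniv}

\begin{defn}
Set $L=4^k$. The tree $W$ consists of a path of length $L$ from the root down to a vertex $h$, the \emph{hub}, together with one branch below $h$ for each isomorphism type of countable tree of finite height. Set $u=EV[W]$.
\end{defn}

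Since $W$ has no infinite path, Lemma \ref{finite} provides a \emph{finite} tree $U$ with $EV[U]=u$. We play the game with $W$ and compute probabilities with $U$.

\begin{theorem}\label{univ}
Let $s\geq L$ and let $F$ be a finite tree of height $s$. If two labellings of $F$ both give the label $u$ to some vertex $v$, then they have the same root value.
\end{theorem}

\begin{proof}
For each labelling, replace $v$ by $W$ and every other labelled vertex by a countable tree of its class. We must show that the resulting trees $T,T'$ are equivalent. They share the part $F\cup W$, and in both of them every vertex except $h$ has countably many children.

Write $N(S,r)$ for the set of vertices within graph distance $r$ of $S$, equipped with the parent relation. Treat both $R$ and $h$ as picked in advance in each tree, and let $S\subset T$ and $S'\subset T'$ be the sets picked so far. Duplicator maintains the following condition.
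\begin{quote}
With $i$ rounds left, there is an isomorphism $\varphi:N(S,4^i)\to N(S',4^i)$ sending each picked vertex to its partner.
\end{quote}
At $i=0$ this means that she has won. At $i=k$ the identity map serves, because in both trees $N(R,L)\subset F$ and $N(h,L)\subset W$.

Suppose the condition holds with $i\geq1$ rounds left, and put $r=4^{i-1}$. By symmetry we may assume that Spoiler picks $a\in T$. The map $\varphi$ matches the walks of length at most $4r$ starting in $S$ with those starting in $S'$. In particular it carries $N(S,r)$ onto $N(S',r)$.

\smallskip
\noindent{\tt Inside:} $a\in N(S,3r)$. By the same matching of walks, $\varphi$ carries $N(a,r)$ onto $N(\varphi(a),r)$. Duplicator answers $\varphi(a)$ and restricts $\varphi$ to $N(S\cup\{a\},r)$.

\smallskip
\noindent{\tt Outside:} $a\notin N(S,3r)$. The ball $B=N(a,r)$ contains neither $h$ nor $R$. So it is a countable tree of height at most $2r$, whose top vertex is exactly $r$ generations above $a$. For every $n$, the tree obtained by hanging $B$ from a path of length $n$ is one of the branches below the hub of $T'$. Duplicator answers with the copy $a'$ of $a$ in that branch, taking $n$ so large that $a'\notin N(S',3r)$. This is possible because $S'$ is finite.

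The only edge leaving the copy of $B$ is at its top, at distance $r$ from $a'$. Hence $N(a',r)$ is exactly that copy. In each tree the new ball is at distance greater than $r\geq1$ from the $r$-neighborhood of the earlier vertices, so the two are disjoint and no edge joins them. The isomorphisms $N(S,r)\to N(S',r)$ and $N(a,r)\to N(a',r)$ therefore combine into the one required.
\end{proof}

\section{A Proof of Contraction}\label{sectproof}

\subsection{Bounding Expansion}

Fix $c>0$ and let $Z_s$ be the size of generation $s$ of $T_c$. For $0\leq p<1$ set
\begin{equation}\label{lambda}
\lambda_s(p)=\sum_{n\geq1}n(1-p)^{n-1}\Pr[Z_s=n].
\end{equation}
In particular $\lambda_s(0)=E[Z_s]=c^s$.

\begin{lemma}\label{lip}
If $s\geq L$ and $\vec{x},\vec{y}\in D$ satisfy $x_u,y_u\geq p$, then
\[
TV(\Psi_c^s(\vec{x}),\Psi_c^s(\vec{y}))\leq\lambda_s(p)\,TV(\vec{x},\vec{y}).
\]
\end{lemma}

\begin{proof}
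Generate $T_c|_s$. Independently give each vertex of generation $s$ a pair of labels drawn from an optimal coupling of $\vec{x},\vec{y}$. The two root values have laws $\Psi_c^s(\vec{x})$ and $\Psi_c^s(\vec{y})$. Each pair is unequal with probability $TV(\vec{x},\vec{y})$, and is $(u,u)$ with probability at least $p$.

If the root values differ, then some vertex has an unequal pair and, by Theorem \ref{univ}, no other vertex has the pair $(u,u)$. Given $Z_s=n$, the probability of this is at most $n\,TV(\vec{x},\vec{y})\,(1-p)^{n-1}$. Now average over $n$.
\end{proof}

The next lemma is a form of the classical fact that a branching process either dies out or grows without bound.

\begin{lemma}\label{zero}
If $0<p<1$, then $\lambda_s(p)\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Fix $n\geq1$. The events $\{Z_s=n,\ Z_{s+1}=0\}$, $s\geq0$, are disjoint, so their probabilities $e^{-cn}\Pr[Z_s=n]$ tend to zero. Since $\sum_n n(1-p)^{n-1}<\infty$, dominated convergence applies to \eqref{lambda}.
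\end{proof}

\subsection{Proving Contraction}

\begin{proof}[Proof of Theorem \ref{contract}]
Choose an integer $d\geq L$ exceeding the height of the finite tree $U$, and let $p=\Pr[T_c\cong U]\in(0,1)$. When $T_c\cong U$, generation $d$ is empty and the root value of $T_c|_d$ is $u$. Hence
\[
\Psi_c^d(\vec{x})_u\geq p\qquad\text{for every }\vec{x}\in D.
\]
Apply Lemma \ref{lip} first to $\Psi_c^d(\vec{x}),\Psi_c^d(\vec{y})$, and then to $\vec{x},\vec{y}$ with $0$ in place of $p$. For all $s\geq L$ and $\vec{x},\vec{y}\in D$ this gives
\begin{align}
TV(\Psi_c^{s+d}(\vec{x}),\Psi_c^{s+d}(\vec{y}))
&\leq\lambda_s(p)\,TV(\Psi_c^d(\vec{x}),\Psi_c^d(\vec{y}))\nonumber\\
&\leq\lambda_s(p)\,c^d\,TV(\vec{x},\vec{y}).\label{key}
\end{align}
By \eqref{norms}, $\Psi_c^{s+d}$ has Euclidean Lipschitz constant at most $\sqrt{m}\,c^d\lambda_s(p)$. By Lemma \ref{zero} this is less than $1$ for large $s$. Finally, take $\vec{y}=\vec{x}(c)$ in \eqref{key} and use \eqref{fixed} to get $\Psi_c^n(\vec{x})\to\vec{x}(c)$.
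\end{proof}

\begin{remark}
For the property of being infinite, a single label ``infinite'' also overrides all the others. But no finite tree carries that label, so the argument yields no positive $p$. This is why it does not apply to the survival probability, which has a corner at $c=1$.
\end{remark}

\section{Implicit Function}\label{sectimplicit}

We use the Implicit Function Theorem in its real analytic form \cite{KP}. Suppose that $\Phi:\mathbb{R}\times\mathbb{R}^n\to\mathbb{R}^n$ is analytic, vanishes at $(c_0,\vec{x}_0)$, and has invertible derivative in $\vec{x}$ there. Then the zeros of $\Phi$ in some neighborhood of $(c_0,\vec{x}_0)$ form the graph of an analytic function of $c$.

\begin{proof}[Proof of Theorem \ref{main}]
Take $k$ at least the quantifier depth of $A$. Fix $c_0>0$ and let $s,\alpha$ be given by Theorem \ref{contract} at $c_0$. Let $H$ be the hyperplane $\sum_jx_j=1$, identified isometrically with $\mathbb{R}^{m-1}$. By \eqref{formula}, $G(c,\vec{x})=\Psi_c^s(\vec{x})$ defines an analytic map $\mathbb{R}\times H\to H$.

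We first check that $\vec{x}(c)$ is continuous at $c_0$. By \eqref{fixed} and the triangle inequality,
\[
\rho(\vec{x}(c),\vec{x}(c_0))\leq
\rho\big(G(c,\vec{x}(c)),G(c_0,\vec{x}(c))\big)+\alpha\,\rho(\vec{x}(c),\vec{x}(c_0)).
\]
The first term on the right tends to zero as $c\to c_0$, because $G$ is continuous and $D$ is compact. Since $\alpha<1$, continuity follows.

The derivative $J(\vec{x})$ of $G(c_0,\cdot)$ has operator norm at most $\alpha$ on the interior of $D$ in $H$, and hence, by continuity, on all of $D$. So $I-J(\vec{x}(c_0))$ is invertible, and the Implicit Function Theorem applies to $\Phi(c,\vec{x})=\vec{x}-G(c,\vec{x})$ at $(c_0,\vec{x}(c_0))$. The points $(c,\vec{x}(c))$ are zeros of $\Phi$, and by continuity they lie on the resulting analytic graph for $c$ near $c_0$. Thus $\vec{x}(c)$ is analytic near $c_0$, and by \eqref{decomp} so is $f_A$.
\end{proof}

\end{document}
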